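# Exact change point inference for diffusion processes with unknown coefficients, and its breakdown in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the change point problem for a $d$-dimensional diffusion process whose coefficients are completely unknown. For $d\le3$ we construct, from one continuous record, a test whose size is exactly the nominal level and a confidence interval for the change point that is valid for every observation horizon. No parametric model, smoothness of the drift, stationarity or recurrence is needed. For ergodic processes, both procedures attain the optimal parametric rates, for fixed and for shrinking changes of the drift. They exchange pieces of the path between its double points. For $d\ge4$ we prove that every test of constant size, and hence every unbiased test, has trivial power against changes of the drift. Thus exactly distribution-free detection of a drift change is possible if and only if $d\le3$. Consequences for discrete observations are also given.

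*Keywords:* change point, complete family, diffusion process, intersection local time, randomization test, similar test.

## 1. Introduction

Let $\{X_t\}_{t\ge0}$ be an $\mathbb R^d$-valued solution of
$$
dX_t=b(X_t)\,dt+a(X_t)\,dW_t,\qquad X_0=x_0, \tag{1.1}
$$
where $W$ is a standard Wiener process. The unknown parameter is the pair of functions $\theta=(b,A)$, where $A=aa^{\mathsf T}$. The path is observed on $[0,T]$, and we wish to test

$$H_0:\ \theta\text{ is the same throughout }[0,T]\qquad\text{v.s.}\qquad H_1:\ \theta\text{ switches from }\theta_1\text{ to }\theta_2\ne\theta_1\text{ at some time }\tau.$$

When $H_0$ is rejected, we want a confidence interval for $\tau$. The quadratic variation reveals $A$ along the path, so the hard case is a change of the drift.

The established theory is asymptotic and largely parametric. For continuous records of ergodic processes, see Lee, Nishiyama and Yoshida (2006), Negri and Nishiyama (2012) and Mihalache (2012). For discrete records, see Tonaki, Kaino and Uchida (2020, 2021) and Tonaki and Uchida (2021). Tonaki et al. (2021) show that a change of size $\vartheta$ in a drift parameter is detected when $T\vartheta^2\to\infty$ and is located within $O_p(\vartheta^{-2})$ units of time. They obtain a limit law when $\vartheta\to0$, but only a rate when the change is fixed. These guarantees rely on a correct model and on ergodic averaging. The second requirement is serious, because a slowly mixing process can look like one that has changed.

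Distribution-free confidence sets are available when the observations are exchangeable on each side of the change; see Hore and Ramdas (2026). For dependent data there are well-known obstructions. General stationary ergodic processes cannot be discriminated (Ryabko, 2010). Conditional laws given a continuous variable cannot be compared without further assumptions (Shah and Peters, 2020; Lee, Cha and Kim, 2024). Since $H_0$ states that the conditional law of the future given the present state is unchanged, one might expect the same for (1.1).

We show that the answer depends on the dimension.

- For $d\le3$ there is a test of exact size and a finite-sample confidence interval for $\tau$, valid for all locally bounded Borel drifts (Theorems 1 and 2).
- For ergodic processes, these same procedures attain the parametric rates quoted above (Theorem 4).
- For $d\ge4$ no nontrivial test has constant size, even over smooth ergodic gradient drifts (Theorem 3).

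To our knowledge, no exact test of this kind was known for $d=2$ or $d=3$.

The idea is as follows. Suppose that an early and a late part of the path both pass through a point $z$ and then through a point $w$. Under $H_0$, the two arcs from $z$ to $w$ should be exchangeable. Such points exist precisely when $d\le3$. They are not visited at stopping times, however, and they must be selected by a rule that preserves exchangeability under every $\theta$ at once.

Several ingredients are borrowed. Exchanging blocks between repeated states is classical for countable Markov chains (Diaconis and Freedman, 1980), and exact conditional tests are known in that setting (Besag and Mondal, 2013). Our acceptance rule is that of Barker (1965). Pairwise swaps are used for conditional independence testing by Hore, Soloff, Barber and Samworth (2025). Brownian intersection local times and the associated path decompositions are treated by Geman, Horowitz and Rosen (1984) and Le Gall (1992), and related resampling properties of loop soups by Werner (2016). Pemantle, Peres, Pitman and Yor (2001) point out that loop reversal prevents recovery of a three-dimensional Brownian path from its occupation measure, whereas recovery is possible for $d\ge4$.

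Section 2 contains the procedures and the finite-sample results. Section 3 gives their rates. Sections 4 and 5 treat discrete observations and examples, and Section 6 contains the proofs.

## 2. Main Results

Let $\Theta$ be the set of all $\theta=(b,A)$ satisfying the following condition.

**[C1]** The drift $b$ is Borel and locally bounded. The matrix $A$ is locally Hölder continuous and positive definite at every point. The solution of (1.1) does not explode.

The solution is then unique in law and strong Markov (Stroock and Varadhan, 1979). We write $P_{\tau,\theta_1,\theta_2}$ for the law of the process that follows $\theta_1$ until time $\tau$ and $\theta_2$ afterwards. Fix a level $\epsilon\in(0,1)$.

### 2.1. Exchange of arcs

An *arc* is a continuous map $\gamma:[0,\zeta(\gamma)]\to\mathbb R^d$. Arcs form a Polish space under the distance $|\zeta-\zeta'|+\sup_t|\gamma(t\wedge\zeta)-\gamma'(t\wedge\zeta')|$. We write $\gamma[s,t]$ for the arc $u\mapsto\gamma(s+u)$, $0\le u\le t-s$.

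Fix a Borel map $\Phi$ from arcs to a separable Hilbert space $\mathbb H$, with $\|\Phi\|\le1/2$. Fix also a bounded probability density $\kappa$ on the unit ball of $\mathbb R^{2d}$, and put $\kappa_k(y)=2^{2dk}\kappa(2^ky)$.

For two arcs $e,e'$, define a measure on $\{0\le s\le t\le\zeta(e),\ 0\le s'\le t'\le\zeta(e')\}$ by
$$
\alpha_k=\kappa_k\bigl(e(s)-e'(s'),\,e(t)-e'(t')\bigr)\,ds\,dt\,ds'\,dt'.
$$
Let $\alpha$ be the weak limit of $\alpha_k$ if it exists, and zero otherwise. Let $M=M(e,e')$ be its total mass. The measure $\alpha$ is carried by the set where $e(s)=e'(s')$ and $e(t)=e'(t')$, and its definition does not involve $\theta$.

Define a randomized score $Z(e,e')$ as follows. If $M=0$, put $Z=0$. Otherwise proceed in three steps.

1. Draw $(s,t,s',t')$ from $\alpha/M$, and put $\gamma=e[s,t]$ and $\gamma'=e'[s',t']$.
2. Let $\tilde e,\tilde e'$ be the arcs obtained from $e,e'$ by exchanging $\gamma$ and $\gamma'$. Put $\tilde M=M(\tilde e,\tilde e')$.
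3. With probability $M/(M+\tilde M)$, accept the draw and put $Z=\Phi(\gamma)-\Phi(\gamma')$. Otherwise put $Z=0$.

Thus $\|Z\|\le1$. Different pairs of arcs always use independent auxiliary randomness.

We apply this score to pieces of the observed path. Fix $R>0$ and let $B=\{|x|<2R\}$. Put $\rho_0=0$ and
$$
\sigma_j=\inf\{t\ge\rho_{j-1}:|X_t|\le R\},\qquad \rho_j=\inf\{t\ge\sigma_j:|X_t|=2R\}.
$$
We call $e_j=X[\sigma_j,\rho_j]$ the $j$-th *crossing*. The $j$-th *round* contains the crossings $u_j=e_{2j-1}$ and $v_j=e_{2j}$, and ends at time $\omega_j=\rho_{2j}$. Let $N=\max\{j:\omega_j\le T\}$.

### 2.2. Detection of a change

Let $p$ be the largest perfect square not exceeding $N/2$. Set
$$
Z_l=Z(u_l,u_{p+l})\quad(1\le l\le p),\qquad \mathcal T=\Bigl\|\sum_{l=1}^pZ_l\Bigr\|.
$$
Let $\mathcal T^*=\|\sum_l s_lZ_l\|$, where the $s_l$ are independent fair signs, and let $P^*$ denote probability over these signs. With $U$ an independent uniform variable, define
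$$
\mathfrak p=P^*(\mathcal T^*>\mathcal T)+U\,P^*(\mathcal T^*=\mathcal T).
$$
We reject $H_0$ when $\mathfrak p\le\epsilon$.

**Theorem 1.** Let $d\le3$. Under $H_0$, the variable $\mathfrak p$ is uniformly distributed on $[0,1]$ for every $\theta\in\Theta$, every $x_0$ and every $T>0$.

### 2.3. Estimation of the change point

Put $\hat\delta=\mathcal T/(4p)$. If $p=0$ or $\hat\delta=0$, let $\mathcal I=[0,T]$. Otherwise let $D$ be the smallest power of two with $D\ge4/(\epsilon\hat\delta^2)$. Put $J=\lfloor N/D\rfloor$, $t_{-1}=0$ and $t_i=\omega_{iD}\wedge T$ for $i\ge0$. Using the even crossings, set
$$
\Delta(i,j,m)=\sum_{l=1}^mZ(v_{i+l},v_{j+l}).
$$
For $0\le i\le j\le J$, say that $[i,j]$ is *rejected* if there is $r\in\{1,2,4,\dots\}$ with $2r\le j-i$ and
$$
\bigl\|\Delta\bigl(iD,(j-r)D,rD\bigr)\bigr\|>rD\hat\delta. \tag{2.1}
$$
This compares the first $rD$ and the last $rD$ rounds of the period $[t_i,t_j]$. Finally, define
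$$
\underline i=\min\{i:[i,J]\text{ is not rejected}\},\qquad \overline i=\max\{i:[0,i]\text{ is not rejected}\},\qquad \mathcal I=[t_{\underline i-1},\,t_{\overline i+1}].
$$
The interval is empty if its endpoints are in the wrong order.

**Theorem 2.** Let $d\le3$. For all $\theta_1,\theta_2\in\Theta$, $T>0$ and $\tau\in[0,T]$,
$$
P_{\tau,\theta_1,\theta_2}(\tau\in\mathcal I\mid\mathfrak p)\ge1-\epsilon\quad\text{a.s.}
$$

In particular, the coverage is preserved if $\mathcal I$ is reported only after the test has rejected.

### 2.4. Dimension four and higher

Let $A=I_d$, and consider the drifts
$$
\mathcal B=\{x\mapsto-x+\nabla\psi(x):\psi\in C_c^\infty(\mathbb R^d)\}.
$$
They are smooth and Lipschitz, and they define reversible ergodic processes. Let $\mathbb W$ be Wiener measure started at $x_0$.

**Theorem 3.** Let $d\ge4$ and $T>0$. If $\varphi$ is a bounded Borel function of $(X_t)_{t\le T}$ and $\mathbb E_b\varphi=0$ for all $b\in\mathcal B$, then $\varphi=0$ $\mathbb W$-a.s.

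Consequently, a test whose rejection probability is $\epsilon$ under every $b\in\mathcal B$ has power exactly $\epsilon$ against every change of the drift with $A=I_d$. The same holds for every level-$\epsilon$ test that is unbiased against changes within $\mathcal B$.

**Corollary 1.** Let $T>0$. There is a test with rejection probability $\epsilon$ under every $\theta\in\Theta$, and with power greater than $\epsilon$ against some change of the drift with $A=I_d$, if and only if $d\le3$.

**Remark 1.** For $d\ge4$, Theorem 3 shows that every statistic whose null distribution does not depend on the drift is a.s. constant. It does not settle whether a biased test, with size at most $\epsilon$ but not constant, can have nontrivial power. We leave that question open.

## 3. The power of the test and the length of the interval

Let $T\to\infty$, with $\tau\in[c_0T,(1-c_0)T]$ for a fixed $c_0>0$. Let $\theta_k=(b_k,A)\in\Theta$ for $k=1,2$, where $A$ is fixed and $b_k$ may depend on $T$. The following conditions are used only for the rates.

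**[C2]** The matrix $A$ is bounded. The drifts $b_k$ are continuous and are bounded on compact sets uniformly in $T$. There are $c,R_0>0$, independent of $T$, such that $x^{\mathsf T}b_k(x)\le-c|x|$ for $|x|\ge R_0$.

**[C3]** If $\nu$ is a finite signed measure on arcs and $\int\Phi\,d\nu=0$, then $\nu=0$.

One choice satisfying [C3] is $\Phi=(2^{-j-1}\phi_j)_{j\ge1}\in\ell^2$. Here $\phi_j$ enumerates the sines and cosines of the rational linear combinations of $\zeta$ and finitely many coordinates of $\gamma(q\zeta)$, $q\in\mathbb Q\cap[0,1]$.

As in Tonaki et al. (2021), we distinguish shrinking and fixed changes.

**Case A.** There is $\vartheta=\vartheta_T\to0$ with $T\vartheta^2\to\infty$ such that, locally uniformly, $b_1\to b_0$ and $(b_2-b_1)/\vartheta\to g$. With $\mu_0$ the invariant law of $\theta_0=(b_0,A)$,
$$
0<\mathcal J:=\int g^{\mathsf T}A^{-1}g\,d\mu_0<\infty .
$$

**Case B.** The drifts $b_1\ne b_2$ are fixed. In this case put $\vartheta=1$ and $g=b_2-b_1$.

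**Theorem 4.** Let $d\le3$ and assume [C1]–[C3]. In Case A and in Case B there is $R_1$ such that, for every fixed $R\ge R_1$,
$$
\mathfrak p=O_p\Bigl(\frac1{T\vartheta^2}\Bigr),\qquad \sup_{t\in\mathcal I}|t-\tau|=O_p\Bigl(\frac1{\vartheta^2}\Bigr).
$$
In particular, the test is consistent.

**Remark 2.** The condition $T\vartheta^2\to\infty$ and the order $\vartheta^{-2}$ cannot be improved, even when $b_1$ and $b_2$ are known. Suppose that $A$ is uniformly elliptic and $|b_2-b_1|\le C\vartheta(1+|x|)^C$. By Girsanov's theorem and (6.6) below, the laws with change points $\tau$ and $\tau+u$ have Kullback–Leibler divergence at most $Cu\vartheta^2$.

Taking $\tau+u=T$ shows that the hypotheses cannot be separated consistently when $T\vartheta^2$ is bounded. Taking $u$ to be a small multiple of $\vartheta^{-2}$ shows that any confidence interval of level $1-\epsilon>1/2$ has length at least $u$ with probability bounded away from zero. We make no claim about optimal constants.

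**Remark 3.** The radius $R_1$ depends on the model, but it need not be known. Run the procedures for $R=1,2,\dots$ at levels $\epsilon2^{-R}$, reject if any test rejects, and intersect the intervals. The size is then at most $\epsilon$, the unconditional coverage is at least $1-\epsilon$, and consistency and the order $\vartheta^{-2}$ are retained.

## 4. Discrete observations

Suppose that the diffusion matrix is a known constant, normalized to $I_d$, and that only $X_{ih}$, $0\le i\le n$, is observed, where $T=nh$. Let $X^h$ be the path obtained by joining the observations with independent Brownian bridges.

**Proposition 1.** Let $X$ have law $P_{\tau,\theta_1,\theta_2}$, with $\theta_k=(b_k,I_d)\in\Theta$. Let $\mathsf d_n$ be the total variation distance between the laws of $X^h$ and $X$ on $[0,T]$.

(i) If $T,\tau,b_1,b_2$ are fixed, then $\mathsf d_n\to0$ as $n\to\infty$.

(ii) Suppose that $h\le1\le T$, that the $b_k$ are $L$-Lipschitz, that $|b_k(0)|\le L$ and that $\sup_{t\le T}\mathbb E|X_t|^2\le L$. Then $\mathsf d_n\le C(L,d)\sqrt{nh^2}$.

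In setting (ii), apply our procedures to $X^h$. Under the usual condition $nh^2\to0$, the size and the unconditional coverage are correct up to $O(\sqrt{nh^2})$, and Theorem 4 remains true.

The dimension threshold also persists. Fix $T$, and call a sequence of tests based on the observations *asymptotically similar* if its rejection probability tends to $\epsilon$ for every $b\in\mathcal B$.

**Corollary 2.** For $d\le3$, there is an asymptotically similar sequence whose limiting power exceeds $\epsilon$ against some change of the drift. For $d\ge4$, the power of every such sequence tends to $\epsilon$ against every change of the drift.

We do not treat discrete observations with an unknown diffusion matrix, nor the numerical approximation of $\alpha$.

## 5. Examples

### 5.1. Ornstein–Uhlenbeck process

Let $d\le3$, $A=I_d$ and $b_k(x)=-\beta_k(x-\gamma_k)$, where $\beta_k+\beta_k^{\mathsf T}$ is positive definite. Condition [C2] holds, so Theorem 4 covers every fixed change of $(\beta_k,\gamma_k)$, as well as shrinking changes in a fixed direction.

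This includes a change of $\beta$ alone. Then $b_2-b_1$ vanishes at $\gamma$, so condition [B1-II] of Tonaki et al. (2021) fails. It also includes a change of the rotation speed $\lambda$ in $b(x)=-x+\lambda(-x_2,x_1)^{\mathsf T}$, which leaves the invariant law unchanged.

### 5.2. Hyperbolic diffusion model

For $d=1$, the drift $b(x)=\beta-\gamma x/\sqrt{1+x^2}$ with $\gamma>|\beta|$ satisfies [C2]. Theorem 4 covers changes of $(\beta,\gamma)$. It also covers a change that adds any nonzero continuous function of compact support, and so leaves the model.

### 5.3. Slowly mixing and non-ergodic processes

Theorems 1 and 2 apply to Brownian motion in dimensions two and three, and to motion in a potential with arbitrarily deep wells. Passages between wells therefore do not inflate the false alarm probability.

## 6. Proofs

Throughout, $C$ and $c$ denote positive constants that may change from line to line. Until the proof of Theorem 3 we assume $d\le3$. For $x\in B$, let $Q_x=Q_x^\theta$ be the law of the arc $X[0,\zeta]$ started at $x$, where $\zeta$ is the exit time from $B$. Let $H_x$ be the law of its endpoint.

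**Lemma 1.** Let $\theta\in\Theta$.

(i) There is a kernel $G$ with $\mathbb E_x\int_0^\zeta f(X_t)dt=\int_BG(x,z)f(z)dz$ and $\sup_x\|G(x,\cdot)\|_{L^2}<\infty$. For every $x\in B$, we have $G(x,\cdot)>0$ a.e. in $B$.

(ii) For $|x|\le R$, we have $C^{-1}H_0\le H_x\le CH_0$. The constant depends only on $d$, $R$, $\sup_B|b|$ and the bounds for the eigenvalues of $A$ on $B$.

*Proof.* Let $\mathcal L$ be the generator. We use the following results from Gilbarg and Trudinger (2001); for $d=1$ they are elementary. For bounded $f$, the Dirichlet problem $\mathcal Lw=-f$ in $B$, $w=0$ on $\partial B$, has a solution lying in every $W^{2,q}(B)$, $q<\infty$, and $\|w\|_{W^{2,2}}\le C\|f\|_{L^2}$ (Theorem 9.15 and Lemma 9.17).

The Itô–Krylov formula gives $w(x)=\mathbb E_x\int_0^\zeta f(X_t)dt$. Since $W^{2,2}(B)\subset C(\bar B)$ for $d\le3$, the bound on $G$ follows. If $f$ is the indicator of a set of positive measure, then $w>0$ in $B$ by the strong maximum principle (Theorem 9.6). This proves (i). Part (ii) is the Harnack inequality (Corollary 9.25), applied to the solutions of $\mathcal Lw=0$ with nonnegative continuous boundary values. ∎

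Disintegrate the measure $F\mapsto\mathbb E_x\int_0^\zeta F(X[0,t])dt$ over the endpoint of the arc, writing it as $\int_B\mathsf G_{x,z}\,dz$. The measure $\mathsf G_{x,z}$ has mass $G(x,z)$. For $y=(z,w)\in B^2$, put
$$
\Pi_x^y=\mathsf G_{x,z}\otimes\mathsf G_{z,w}\otimes Q_w .
$$
The Markov property gives
$$
\int Q_x(de)\iint_{0<s<t<\zeta}F\bigl(e[0,s],e[s,t],e[t,\zeta]\bigr)\,ds\,dt=\int\Pi_x^y(F)\,dy. \tag{6.1}
$$

**Lemma 2.** Let $(e,e')$ have law $Q_x\otimes Q_{x'}$, with the same $\theta\in\Theta$. Then $\alpha_k$ converges weakly a.s. For every Borel function $F\ge0$ of the six arcs obtained by cutting $e$ at $s,t$ and $e'$ at $s',t'$,
$$
\mathbb E\int F\,d\alpha=\int(\Pi_x^y\otimes\Pi_{x'}^y)(F)\,dy. \tag{6.2}
$$
Moreover, let $S(e,e')$ consist of the two endpoints and the sum $\zeta(e)+\zeta(e')$. Then $(S,Z)$ and $(S,-Z)$ have the same law.

*Proof.* **[i] Resolvent estimates.** Extend $A|_{\bar B}$ to a bounded, uniformly elliptic, $\eta$-Hölder matrix $\bar A$ on $\mathbb R^d$, with $0<\eta\le1/2$. Let $\bar{\mathcal L}$ be the generator with diffusion matrix $\bar A$ and no drift. There is an integer $\lambda_0$ such that, for $\lambda\ge\lambda_0$, the operator $\mathcal R_\lambda=(\lambda-\bar{\mathcal L})^{-1}$ is bounded from $L^2(\mathbb R^d)$ to $W^{2,2}(\mathbb R^d)$ (Krylov, 2008, Chapter 1). By Itô's formula it is the resolvent of the corresponding diffusion. We claim that its kernel satisfies
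$$
\sup_z\|r_\lambda(z,\cdot)\|_{L^2}\le C_\lambda,\qquad
\sup_z\|r_\lambda(z+v,\cdot+v')-r_\lambda(z,\cdot)\|_{L^2}\le C_\lambda(|v|+|v'|)^\eta. \tag{6.3}
$$
The first bound, and the second for $v'=0$, follow from the embedding $W^{2,2}(\mathbb R^d)\subset C_b^{1/2}(\mathbb R^d)$. For $v'=v$, the shifted kernel belongs to the resolvent $\mathcal R_\lambda^v$ of $\bar A(\cdot+v)$. The identity
$$
\mathcal R_\lambda^v-\mathcal R_\lambda=\mathcal R_\lambda^v(\bar{\mathcal L}^v-\bar{\mathcal L})\mathcal R_\lambda
$$
bounds the norm of the difference, from $L^2$ to $W^{2,2}$, by $C_\lambda|v|^\eta$. Combining the two cases gives (6.3).

**[ii] Almost sure convergence.** Let $Y,Y'$ be independent $\bar{\mathcal L}$-diffusions started at $x,x'$. Define $\bar\alpha_k$ from them as $\alpha_k$ was defined, but with infinite time horizon. For integers $\lambda_1,\dots,\lambda_4\ge\lambda_0$, put
$$
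I_k=\int e^{-\lambda_1s-\lambda_2t-\lambda_3s'-\lambda_4t'}d\bar\alpha_k=\iint\kappa_k(y-y')\,\chi(dy)\chi'(dy').
$$
Here $\chi$ is the image of $e^{-\lambda_1s-\lambda_2t}1_{\{s<t\}}ds\,dt$ under $(s,t)\mapsto(Y_s,Y_t)$, and $\chi'$ is defined likewise.

Ordering the four times shows that $\mathbb E[\chi\otimes\chi]$ has a density $K$ on $\mathbb R^{4d}$. It is a sum of six products of the form $r(x,z_1)r(z_1,z_2)r(z_2,z_3)r(z_3,z_4)$, all with resolvent parameters at least $\lambda_0$. Integrating successively in $z_4,z_3,z_2,z_1$ and using (6.3), we obtain
$$
K\in L^2,\qquad\|K(\cdot+v)-K\|_{L^2}\le C|v|^\eta .
$$
The same holds for the density $K'$ of $\mathbb E[\chi'\otimes\chi']$. Hence, with $v=(v_1,v_2)$,
$$
\mathbb E[I_kI_l]=\int\kappa_k(v_1)\kappa_l(v_2)\langle K(\cdot+v),K'\rangle\,dv=\langle K,K'\rangle+O(2^{-\eta(k\wedge l)}).
$$
Thus $\mathbb E(I_{k+1}-I_k)^2=O(2^{-\eta k})$, and $I_k$ converges a.s. By the Stone–Weierstrass theorem on $[0,\infty]^4$, the measures $\bar\alpha_k$ a.s. converge vaguely on $[0,\infty)^4$ to a measure $\bar\alpha$.

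The densities $K_1,K_1'$ of $\mathbb E\chi,\mathbb E\chi'$ also belong to $L^2$. For an open set $O\supset\partial B$, the expected contribution of $\{Y_t\in O\}$ to $I_k$ is at most $\|K_11_{\mathbb R^d\times O}\|_{L^2}\|K_1'\|_{L^2}$. Apply Fatou's lemma and let $O$ decrease to $\partial B$. It follows that $\bar\alpha$ a.s. does not charge $\{Y_t\in\partial B\}$, nor, in the same way, $\{Y'_{t'}\in\partial B\}$.

The restrictions of $\bar\alpha_k$ to $\{t\le\zeta,\ t'\le\zeta'\}$ therefore converge weakly. By Girsanov's theorem, $Q_x$ is absolutely continuous with respect to the law of $Y[0,\zeta]$. So $\alpha_k$ converges a.s. under $Q_x\otimes Q_{x'}$.

**[iii] Formula (6.2).** The same second moment computation, with $G$ in place of $r_\lambda$, shows that the total masses of $\alpha_k$ are bounded in $L^2$. For bounded continuous functions $F_1,F_2$ of three arcs, (6.1) gives
$$
\mathbb E\int F_1\otimes F_2\,d\alpha_k=\iint\kappa_k(y-y')\,\Pi_x^y(F_1)\,\Pi_{x'}^{y'}(F_2)\,dy\,dy'.
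$$
The left side tends to $\mathbb E\int F_1\otimes F_2\,d\alpha$, by weak convergence and uniform integrability. The function $y\mapsto\Pi_x^y(F_1)$ is bounded by $CG(x,z)G(z,w)$ and so lies in $L^2$, as does the second factor. The right side therefore tends to $\int\Pi_x^y(F_1)\Pi_{x'}^y(F_2)dy$. Such products determine finite measures, which proves (6.2).

**[iv] Symmetry.** On the right side of (6.2), both middle arcs are governed by $\mathsf G_{z,w}$. This measure is therefore invariant under the exchange of $\gamma$ and $\gamma'$. The law of the six arcs on the event of acceptance has density $1/(M+\tilde M)$ with respect to it. The exchange preserves both this density and $S$, and it changes the sign of $Z$. Off the event of acceptance, $Z=0$. ∎

We now pass from two independent arcs to a single path. Fix indices $j_1<\dots<j_{2m}$, no two of them consecutive, and a partition of them into $m$ ordered pairs. Let $Z_1,\dots,Z_m$ be the scores of these pairs of crossings. Removing the $2m$ crossings leaves pieces $g_0,\dots,g_{2m}$ of the path, each with its clock restarted at zero; the last piece has infinite duration. Let $\mathcal G$ be generated by these pieces and by the total duration of each pair.

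**Lemma 3.** Under $P_{\tau,\theta_1,\theta_2}$, on each of the events
$$
E^-=\{\rho_{j_{2m}}\le\tau\},\qquad E^+=\{\sigma_{j_1}\ge\tau,\ \rho_{j_{2m}}<\infty\},
$$
the conditional law of $(Z_1,\dots,Z_m)$ given $\mathcal G$ is invariant under all changes of signs. In particular, $\mathbb E[\|\sum_lZ_l\|^2\mid\mathcal G]\le m$ on these events.

*Proof.* The times $\rho_j$ with $j<j_1$ or $j\ge j_{2m}$ are $\mathcal G$-measurable, and so is $\sigma_{j_1}$. Hence $E^\pm\in\mathcal G$.

On $E^-$, the path up to $\rho_{j_{2m}}$ is distributed as under $\theta_1$. The conditional law of $g_{2m}$ depends only on its starting point and on $\rho_{j_{2m}}$. On $E^+$, the path after $\sigma_{j_1}$ evolves under $\theta_2$. In both cases, one parameter governs all the selected crossings and the pieces between them.

Let $x_i$ and $y_i$ be the first and last points of $e_{j_i}$. A complete crossing lies between $e_{j_{i-1}}$ and $e_{j_i}$, and by Lemma 1(ii) the law of its endpoint is dominated by $H_0$. The subprobability kernel from $y_{i-1}$ to $x_i$ can therefore be written as $f_i(y_{i-1},x_i)\nu_i(dx_i)$, where $\nu_i$ does not depend on $y_{i-1}$. Let $\nu_1$ be the law of $x_1$.

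Let $\Psi\ge0$ be $\mathcal G$-measurable. Apply the strong Markov property and integrate out the pieces $g_i$ given their endpoints. For every Borel $F\ge0$ this gives
$$
\mathbb E\bigl[1_{E^\pm}\Psi\,F(Z_1,\dots,Z_m)\bigr]
=\int\prod_i\nu_i(dx_i)\ \mathbb E_{\otimes_iQ_{x_i}}\bigl[\psi(x,S_1,\dots,S_m)\,F(Z_1,\dots,Z_m)\bigr].
$$
Here $S_l$ is the statistic $S$ of the $l$-th pair, and $\psi$ does not depend on $F$. Under the product measure the pairs are independent. By Lemma 2, the right side is unchanged when any $Z_l$ is replaced by $-Z_l$. ∎

**Proof of Theorem 1.** Under $H_0$ we may take $\tau=0$. Fix $n\ge2$ and apply Lemma 3 to the pairs used by the test when $N=n$. The event $\{N=n\}=\{\rho_{2n}\le T<\rho_{2n+2}\}$ belongs to $\mathcal G$ and is contained in $E^+$. So, given $N=n$, the law of $(Z_1,\dots,Z_p)$ is invariant under the group of sign changes. The variable $\mathfrak p$ is the randomized rank of $\mathcal T$ in its orbit under this group, and is therefore uniform. If $N\le1$, then $\mathfrak p=U$. ∎

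**Proof of Theorem 2.** The variables $\mathfrak p$, $\hat\delta$ and $D$ depend only on $N$, the odd crossings and their own auxiliary randomness. We fix that randomness, and we may assume $\hat\delta>0$. Let $i_*=\max\{i:\omega_{iD}\le\tau\}$.

If $[0,i_*]$ is not rejected, then $\tau\le t_{i_*+1}\le t_{\overline i+1}$. If $i_*=J$, or if $[i_*+1,J]$ is not rejected, then $t_{\underline i-1}\le t_{i_*}\le\tau$. It suffices to bound each of the two rejection probabilities by $\epsilon/2$.

Fix values of $(N,D,i_*)$ and of $r$, and consider the pairs appearing in (2.1) for $[0,i_*]$. The odd crossings are measurable with respect to the corresponding $\mathcal G$. So is the event that $(N,D,i_*)$ takes the fixed values, because the times defining it are of the form $\rho_j$ with $j\ge j_{2m}$. This event is contained in $E^-$. On it, Lemma 3 and Chebyshev's inequality bound the conditional probability of (2.1) by $1/(rD\hat\delta^2)$.

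Condition on $(N,D,i_*,\hat\delta,\mathfrak p)$ and sum over $r$. This gives the bound $2/(D\hat\delta^2)\le\epsilon/2$. For $[i_*+1,J]$ the argument is the same with $E^+$; the times defining $i_*$ now precede all the selected crossings. ∎

In the next two lemmas and in the proof of Theorem 4, we assume [C2] and take $R$ large. Constants may depend on $R$ but not on $T$. By Lemma 1(ii), the chains $(X_{\sigma_j})$ and $(X_{\rho_j})$ under $\theta_k$ satisfy Doeblin's condition with a constant independent of $T$. Let $\pi_k$ be the invariant law of $(X_{\sigma_j})$.

**Lemma 4.** (i) Let $X$ follow $\theta_k$ from a point of $\partial B\cup\{x_0\}$, and put $Y_j=X[\omega_{j-1},\omega_j]$. Let $q\ge2$. Let $F_1,\dots,F_m$ be Hilbert-valued functions, possibly with independent randomization, such that $\mathbb E_x\|F_j(Y_1)\|^q\le1$ for all such starting points. If $\bar F_j$ denotes the stationary mean of $F_j$, then
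$$
\mathbb E\Bigl\|\sum_{j=1}^m\bigl(F_j(Y_j)-\bar F_j\bigr)\Bigr\|^q\le C_qm^{q/2}. \tag{6.4}
$$

(ii) The stationary mean duration $\ell_k$ of a round lies in $[c,C]$. Let $I$ be an interval of length $u\ge1$, contained in $[0,\tau]$ if $k=1$ and in $[\tau,T]$ if $k=2$. Under $P_{\tau,\theta_1,\theta_2}$, the number $n(I)=\#\{j:\omega_j\in I\}$ satisfies
$$
\mathbb E\bigl(n(I)-u/\ell_k\bigr)^2\le Cu. \tag{6.5}
$$

*Proof.* Let $V(x)=\exp(c_1\sqrt{1+|x|^2})$ with $c_1$ small. By [C2], both generators satisfy $\mathcal LV\le-cV$ outside a fixed ball, and $\mathcal LV\le-cV+C$ everywhere. Take $R$ larger than the radius of this ball. Dynkin's formula gives
$$
\mathbb E_xe^{c\sigma_1}\le V(x),\qquad \sup_t\mathbb E_{\tau,\theta_1,\theta_2}V(X_t)\le C. \tag{6.6}
$$
The coefficients are bounded and uniformly elliptic on $B$. So the exit time from $B$ has a uniformly bounded exponential moment, and its mean from $\{|x|\le R\}$ is bounded below. It follows that $\ell_k\in[c,C]$. It also follows that all moments of the duration of a round are bounded, as are those of the wait from a deterministic time until the next $\omega_j$.

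For (i), Doeblin's condition gives $\|\mathbb E[F_j(Y_j)\mid\mathcal F_{\omega_i}]-\bar F_j\|\le C(1-c)^{j-i}$ for $j>i$. Hence the sum in (6.4) has bounded mean, and the $i$-th increment of its Doob martingale has norm at most $\|F_i(Y_i)\|+C$. Burkholder's inequality in Hilbert space gives (6.4).

For (ii), apply (6.4) with $q=6$ to the durations of the rounds that follow the first $\omega_j$ at or after the left endpoint of $I$. Together with the bound on the initial wait, this yields
$$
P(|n(I)-u/\ell_k|>y)\le C(u+y)^3/y^6 .
$$
Integrating against $2y\,dy$ over $y\ge\sqrt u$ proves (6.5). ∎

Define the signal
$$
\xi=\mathbb E\,Z(e,e'),
$$
where $e$ and $e'$ are independent with laws $\int Q_x^{\theta_1}\pi_1(dx)$ and $\int Q_x^{\theta_2}\pi_2(dx)$. The next lemma shows that the exchanged arcs retain a signal of the full order $\vartheta$.

**Lemma 5.** Under the assumptions of Theorem 4, $\liminf_{T\to\infty}\|\xi\|/\vartheta>0$ for every sufficiently large $R$.

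*Proof.* Let $b^\circ=b_0$ in Case A and $b^\circ=b_1$ in Case B, and put $\theta^\circ=(b^\circ,A)$. Define
$$
\Lambda_t=\int_0^tg^{\mathsf T}A^{-1}(X_u)\bigl(dX_u-b^\circ(X_u)du\bigr)-\frac{\iota}{2}\int_0^tg^{\mathsf T}A^{-1}g(X_u)\,du,
$$
where $\iota=0$ in Case A and $\iota=1$ in Case B. The integrand is continuous, so the stochastic integral has a pathwise construction as a limit of Riemann sums (Karandikar, 1995). There is thus a Borel function $\Lambda$ on arcs such that, for each $s$, a.s. $\Lambda(X[s,t])=\Lambda_t-\Lambda_s$ for all $t\ge s$. Put $f(y)=y$ in Case A and $f(y)=e^y$ in Case B.

**[i] The limit of $\xi/\vartheta$.** We claim that
$$
\xi/\vartheta\to\xi_\infty:=\mathbb E^\circ\bigl[Z(e,e')f(\Lambda(e'))\bigr]. \tag{6.7}
$$
Under $\mathbb E^\circ$ the two arcs are independent and both follow $\theta^\circ$. Their initial laws are $\pi_0,\pi_0$ in Case A, where $\pi_0$ corresponds to $\theta_0$, and $\pi_1,\pi_2$ in Case B. In Case B, (6.7) is Girsanov's formula.

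In Case A, Lemma 2 shows that $Z$ has mean zero under $Q_x^{\theta_1}\otimes Q_{x'}^{\theta_1}$. So $\xi/\vartheta$ is the integral of $Z$ against
$$
\iint\pi_1(dx)\pi_2(dx')\ Q_x^{\theta_1}\otimes\frac{Q_{x'}^{\theta_2}-Q_{x'}^{\theta_1}}{\vartheta}.
$$
The last factor has uniformly bounded total variation, by Pinsker's inequality.

Write $e^{y_k}$ for the density of $Q_{x'}^{\theta_k}$ with respect to $Q_{x'}^{\theta_0}$. Since $b_k\to b_0$ uniformly on $B$ and $\zeta$ has an exponential moment, $e^{y_k}\to1$ in $L^4$ and $(y_2-y_1)/\vartheta\to\Lambda_\zeta$ in $L^4$. Hence the last factor converges in total variation to $\Lambda\cdot Q_{x'}^{\theta_0}$. Likewise $Q_x^{\theta_1}\to Q_x^{\theta_0}$.

Finally, let $\mathsf P_k$ be the transition kernel of $(X_{\sigma_j})$ under $\theta_k$. Girsanov's theorem and localization give $\mathsf P_k(x,\cdot)\to\mathsf P_0(x,\cdot)$ in total variation. Doeblin's condition then gives $\|\pi_k-\pi_0\|\le C\|\pi_0\mathsf P_k-\pi_0\mathsf P_0\|\to0$. This proves (6.7).

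**[ii] Consequence of $\xi_\infty=0$.** Integrate the measure (6.2) for $\theta^\circ$ over the two initial laws. Its marginals on each triple of arcs are absolutely continuous with respect to the corresponding mixtures of (6.1). Therefore, a.e.,
$$
\Lambda(e')=\Lambda(\gamma')+\Lambda^{\rm out},\qquad \Lambda^{\rm out}=\Lambda(e'[0,s'])+\Lambda(e'[t',\zeta']).
$$
The term $\Lambda^{\rm out}$ is invariant under the exchange. In Case A it is bounded by the integrable variable $3\sup_{t\le\zeta'}|\Lambda_t|$, so its contribution to (6.7) vanishes by antisymmetry.

Weight the measure by $e^{\iota\Lambda^{\rm out}}/(M+\tilde M)$, and let $\nu$ be the resulting marginal of $(\gamma,\gamma')$. Then $\nu$ is symmetric, $f(\Lambda(\gamma'))$ is $\nu$-integrable, and
$$
\xi_\infty=\int\bigl(\Phi(\gamma)-\Phi(\gamma')\bigr)f(\Lambda(\gamma'))\,d\nu
=\int\Phi(\gamma)\bigl(f(\Lambda(\gamma'))-f(\Lambda(\gamma))\bigr)\,d\nu .
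$$
Suppose that $\xi_\infty=0$. By [C3], the last integral remains zero when $\Phi$ is replaced by any bounded Borel function. Choose $\arctan\Lambda$ and symmetrize:
$$
\int\bigl(\arctan\Lambda(\gamma)-\arctan\Lambda(\gamma')\bigr)\bigl(f(\Lambda(\gamma))-f(\Lambda(\gamma'))\bigr)\,d\nu=0 .
$$
Both $\arctan$ and $f$ are strictly increasing, so $\Lambda(\gamma)=\Lambda(\gamma')$ $\nu$-a.e.

The weight is positive a.e., and so is $G$ by Lemma 1(i). Hence $\nu$ has the same null sets as $\iint\mathsf G_{z,w}\otimes\mathsf G_{z,w}\,dz\,dw$. We conclude that, for a.e. $(z,w)\in B^2$, the function $\Lambda$ is $\mathsf G_{z,w}$-a.e. equal to a constant $\psi_R(z,w)$.

**[iii] Contradiction for large $R$.** Suppose that $\xi_\infty=0$ along a sequence $R\to\infty$. For a.e. $(z,w)$, the measures $\mathsf G_{z,w}$ increase with $R$ and are nonzero once $z,w\in B$. The functions $\psi_R$ are therefore consistent, and they define a single finite Borel function $\psi$. Thus, for some $z$ and a.e. $t>0$,
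$$
\Lambda_t=\psi(z,X_t)\quad\text{a.s. for the }\theta^\circ\text{-diffusion started at }z .
$$
This diffusion is strong Feller and irreducible, and it has an invariant probability by the Lyapunov bound in the proof of Lemma 4. By Doob's theorem, the law of $X_t$ converges in total variation. Hence $\psi(z,X_t)$ is tight as $t\to\infty$.

In Case A, however, the ergodic theorem and the martingale central limit theorem give $\Lambda_t/\sqrt t\to N(0,\mathcal J)$ in law. In Case B, $g$ is nonzero on an open set, so the quadratic variation of $\Lambda$ diverges and $\Lambda_t\to-\infty$ a.s. Either conclusion contradicts tightness. ∎

**Proof of Theorem 4.** Put $\delta=\|\xi\|$. By Lemma 5, $c\vartheta\le\delta\le1$ for large $T$. In particular $T\delta^2\to\infty$.

**[i] A deviation bound.** Let $\bar Z(e)$ be the mean of $Z(e,e')$ when $e'$ has law $\int Q_x^{\theta_2}\pi_2(dx)$. For $i+m\le j$, write $\Delta(i,j,m)-m\xi=\Delta'+\Delta''$, where
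$$
\Delta'=\sum_{l=1}^m\bigl(\bar Z(v_{i+l})-\xi\bigr),\qquad
\Delta''=\sum_{l=1}^m\bigl(Z(v_{i+l},v_{j+l})-\bar Z(v_{i+l})\bigr).
$$
The strong Markov property and (6.4) with $q=6$ give
$$
P(\omega_{i+m}\le\tau,\ \|\Delta'\|>y\mid\mathcal F_{\omega_i})\le\frac{Cm^3}{y^6},\qquad
P(\omega_j\ge\tau,\ \|\Delta''\|>y\mid\mathcal F_{\omega_j})\le\frac{Cm^3}{y^6}. \tag{6.8}
$$
The same bounds hold for the odd crossings.

**[ii] The test.** Put $k_T=\tau/\ell_1$, $n_T=k_T+(T-\tau)/\ell_2$ and $m_T=\min(k_T,n_T-k_T)$. Then $cT\le m_T\le n_T/2\le CT$. By (6.5), the number of rounds completed by time $\tau$ is $k_T+O_p(\sqrt T)$, and $N=n_T+O_p(\sqrt T)$.

Work on the event, of probability arbitrarily close to one, where both errors are at most $C\sqrt T$. On it $p=n_T/2+O(\sqrt T)$. Since $p$ is a perfect square, it takes only a bounded number of values, and we may treat each as deterministic.

Discard the $O(\sqrt T)$ indices $l$ for which $l$ or $p+l$ lies within $C\sqrt T+2$ of $k_T$. The remaining indices form deterministic ranges in which the two crossings are both before $\tau$, both after $\tau$, or on opposite sides of $\tau$. Ranges of the first two kinds contribute $O_p(\sqrt T)$ by Lemma 3. The third range has $m_T+O(\sqrt T)$ indices, and (6.8) applies to it. Therefore
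$$
\sum_{l=1}^pZ_l=m_T\xi+O_p(\sqrt T),\qquad \mathcal T=m_T\delta\,(1+o_p(1)).
$$
Chebyshev's inequality under $P^*$ gives $\mathfrak p\le p/\mathcal T^2=O_p(1/(T\delta^2))$, which is the first assertion.

Moreover, with probability tending to one, $c\delta\le\hat\delta\le\delta/3$. On this event $D$ belongs to a deterministic set of boundedly many powers of two, each satisfying
$$
\delta^{-2}\le D\le C\delta^{-2}. \tag{6.9}
$$

**[iii] A good event.** Fix one deterministic $D$ satisfying (6.9). Let $L\ge1$ be a constant with $L\ge8\max(\ell_1,\ell_2)$. Let $r_T$ be the largest power of two with $Lr_TD\le c_0T$; then $r_T\to\infty$. For a power of two $r\le r_T$, put $u_r=LrD$ and
$$
W_r=\{0\}\cup[\tau-u_r,\tau+u_r]\cup[T-u_r,T]\quad(r<r_T),\qquad W_{r_T}=[0,T].
$$
Let $\mathcal C_r=\{i:\omega_{iD}\in W_r\}$. By (6.5), $\mathbb E(\#\mathcal C_r)^2\le Cr^2$.

Call $(i,j)\in\mathcal C_r^2$ *$r$-bad* if $\omega_{(i+r)D}\le\tau\le\omega_{jD}$ and
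$$
\|\Delta(iD,jD,rD)-rD\xi\|>rD\delta/2 .
$$
Apply (6.8) with $m=rD$ and $y=rD\delta/4$. By (6.9), both bounds are at most $Cr^{-3}$. The sum $\Delta'$ does not depend on $j$, and $\{i\in\mathcal C_r\}\in\mathcal F_{\omega_{iD}}$. Also $\{i,j\in\mathcal C_r\}\in\mathcal F_{\omega_{jD}}$ for $i<j$. Summing the two bounds gives
$$
P(\text{some pair is }r\text{-bad})\le Cr^{-3}\,\mathbb E\bigl[\#\mathcal C_r+(\#\mathcal C_r)^2\bigr]\le C/r .
$$
By (6.5) again, with probability at least $1-C/r$, each of the intervals $[\tau-u_r,\tau]$, $[\tau,\tau+u_r]$ and $[T-u_r,T]$ contains at least $4r$ of the times $\omega_{iD}$.

Fix a power of two $r_0$ and sum over the powers of two $r\in[r_0,r_T]$. Outside an event of probability $C/r_0$, the following hold for all these $r$, with $i_*$ as in the proof of Theorem 2.

- No pair is $r$-bad.
- We have $4r-1\le i_*\le J-4r+1$.
- The set $\mathcal C_r$ contains $0$, $J-r$ and every $i$ with $|i-i_*|<4r$.

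**[iv] The interval.** Suppose that these properties hold and that $\hat\delta\le\delta/3$.

Let $i_*+r_0<i\le J$, and let $r$ be the largest power of two not exceeding $\min(i-i_*-1,r_T)$. Then $r\le i_*<i-r$ and $(0,i-r)\in\mathcal C_r^2$. This pair is not $r$-bad, so the norm in (2.1) is at least $rD\delta/2>rD\hat\delta$. Hence $[0,i]$ is rejected.

Similarly, let $0\le i\le i_*-r_0$, and let $r$ be the largest power of two not exceeding $\min(i_*-i,r_T)$. Then $i+r\le i_*<J-r$ and $(i,J-r)\in\mathcal C_r^2$, so $[i,J]$ is rejected. Consequently,
$$
\mathcal I\subset[t_{i_*-r_0},\,t_{i_*+r_0+1}]\subset[\tau-Lr_0D,\ \tau+Lr_0D].
$$
Summing over the boundedly many values of $D$, we obtain
$$
\limsup_{T\to\infty}P\Bigl(\sup_{t\in\mathcal I}|t-\tau|>Cr_0\vartheta^{-2}\Bigr)\le C/r_0 .
$$
Since $r_0$ is arbitrary, the proof is complete. ∎

**Proof of Theorem 3.** Here $d\ge4$ and $A=I_d$.

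**[i] Enlarging the class of drifts.** Let $\psi$ be Lipschitz on $\mathbb R^d$ and put $b=\nabla\psi$. Mollify $\psi$, add $|x|^2/2$, and multiply by a smooth cutoff equal to one on $\{|x|\le j\}$. This produces drifts $b_j\in\mathcal B$ that converge to $b$ a.e. and are bounded on $\{|x|\le j\}$ by the Lipschitz constant of $\psi$.

Stop the process at time $T$ or on leaving $\{|x|\le j\}$. By Girsanov's theorem and dominated convergence, the Kullback–Leibler divergence of the stopped law under $b$ from that under $b_j$ tends to zero. The probability under $b$ of stopping before $T$ also tends to zero. Hence the laws on $[0,T]$ converge in total variation, and $\mathbb E_b\varphi=0$.

**[ii] Laplace functionals of the occupation measure.** Let $O=\{|x|<\varrho\}$ contain $x_0$. Let $\zeta$ be the exit time from $O$, and let $\mathsf L$ be the occupation measure of $X$ on $[0,\zeta]$. For a smooth function $V\ge0$ on $\bar O$, let $f_V>0$ solve $\frac12\Delta f_V=Vf_V$ in $O$, with $f_V=1$ on $\partial O$. For $k\ge1$, define the Lipschitz function
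$$
\psi_{V,k}(x)=\begin{cases}\log f_V(x),&x\in O,\\ k(|x|-\varrho),&x\notin O,\end{cases}
$$
and let $P_{V,k}$ be the law of the diffusion with drift $\nabla\psi_{V,k}$. By Itô's formula and Girsanov's theorem,
$$
\frac{dP_{V,k}}{d\mathbb W}\Big|_{\mathcal F_\zeta}=\frac{e^{-\langle V,\mathsf L\rangle}}{f_V(x_0)}. \tag{6.10}
$$

We claim that the evolution after $\zeta$ asymptotically does not depend on $V$. Start $P_{0,k}$ at a point of $\partial O$. Then $|X_t|-\varrho$ is a linear Brownian motion plus a nonnegative drift, and this drift is at least $k$ outside $\bar O$. It therefore reaches $k^{-1/2}$ no later than the time $\varsigma_k$ at which that Brownian motion does. Afterwards it returns to zero with probability at most $e^{-2\sqrt k}$. Hence
$$
\mathbb E_{0,k}\int_0^T1_O(X_t)\,dt\le\mathbb E(\varsigma_k\wedge T)+Te^{-2\sqrt k}\to0 .
$$
The drifts of $P_{V,k}$ and $P_{0,k}$ differ by the bounded function $1_O\nabla\log f_V$. By Pinsker's inequality, their laws on $[0,T]$ merge in total variation, uniformly over starting points in $\partial O$. This proves the claim.

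Put $\varphi_k=\mathbb E_{0,k}[\varphi\mid\mathcal F_\zeta]$. These functions are uniformly bounded, do not depend on $V$, and equal $\varphi$ on $\{\zeta>T\}$. By step [i], the strong Markov property and (6.10),
$$
0=\mathbb E_{V,k}\varphi=f_V(x_0)^{-1}\,\mathbb E_{\mathbb W}\bigl[\varphi_ke^{-\langle V,\mathsf L\rangle}\bigr]+o(1).
$$
Let $\varphi_\infty$ be a weak limit point of $(\varphi_k)$ in $L^2(\mathcal F_\zeta,\mathbb W)$. Then $\varphi_\infty=\varphi$ a.s. on $\{\zeta>T\}$, and $\mathbb E_{\mathbb W}[\varphi_\infty e^{-\langle V,\mathsf L\rangle}]=0$ for every $V$. These exponentials are closed under multiplication and generate $\sigma(\mathsf L)$. The monotone class theorem yields
$$
\mathbb E_{\mathbb W}[\varphi_\infty\mid\mathsf L]=0. \tag{6.11}
$$

**[iii] Recovering the path.** For $d\ge4$, Brownian motion a.s. has no double points (Dvoretzky, Erdős and Kakutani, 1950). An injective arc $\gamma$ starting at $x_0$ is determined by its occupation measure. Indeed, the support is the range of $\gamma$, and $\gamma(t)$ is the unique point for which the subarc joining it to $x_0$ has mass $t$.

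By the Lusin–Souslin theorem, this inverse map is Borel. So $\varphi_\infty$ is a.s. a function of $\mathsf L$, and (6.11) gives $\varphi_\infty=0$. Thus $\varphi=0$ a.s. on $\{\zeta>T\}$. Letting $\varrho\to\infty$ proves the first assertion.

**[iv] Tests.** Apply the first assertion to the conditional rejection probability given the path, minus $\epsilon$. Every law with $A=I_d$ considered here is absolutely continuous with respect to $\mathbb W$ on $[0,T]$, so the power is $\epsilon$. For an unbiased test, take $b_1\in\mathcal B$ and $b_2=b_1+s\nabla\psi$ with $0\ne\psi\in C_c^\infty$, and let $s\to0$. The rejection probability under $b_1$ is then at least $\epsilon$, and hence equal to $\epsilon$. ∎

**Proof of Corollary 1.** Necessity follows from Theorem 3. Let $d\le3$ and translate the path so that $x_0=0$. By Theorems 1 and 4, applied to two Ornstein–Uhlenbeck drifts, the required test exists for some horizon $T_1$. For a given $T$, apply it to the path $t\mapsto\sqrt{T_1/T}\,X_{tT/T_1}$. This rescaling maps $\Theta$ onto itself and preserves $A=I_d$. ∎

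**Proof of Proposition 1.** (i) If the law of $X$ has density $f$ with respect to $\mathbb W$, then the law of $X^h$ has density $\mathbb E_{\mathbb W}[f\mid X_{ih},\,i\le n]$. For a bounded Lipschitz functional in place of $f$, this conditional expectation converges to the functional in $L^1(\mathbb W)$. Such functionals are dense and conditional expectation is a contraction, so the same holds for $f$.

(ii) Let $b(t,x)$ be the drift in force at time $t$. Let $\bar P$ be the law of the Euler scheme, whose drift on $[ih,(i+1)h)$ is $b(ih,X_{ih})$. The assumptions give $\mathbb E|X_t-X_{ih}|^2\le Ch$ on this interval. The Kullback–Leibler divergence of the law of $X$ from $\bar P$ is therefore
$$
\frac12\sum_{i=0}^{n-1}\mathbb E\int_{ih}^{(i+1)h}|b(t,X_t)-b(ih,X_{ih})|^2dt\le C(Th+h),
$$
where the second term comes from the interval containing $\tau$.

Under $\bar P$, the pieces between observation times are conditionally independent Brownian bridges. So interpolation leaves $\bar P$ invariant. It also contracts total variation. Hence $\mathsf d_n$ is at most twice the distance between the law of $X$ and $\bar P$, and Pinsker's inequality completes the proof. ∎

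**Proof of Corollary 2.** For $d\le3$, apply the test of Corollary 1 to $X^h$ and use Proposition 1(i). For $d\ge4$, every weak-$*$ limit point of the tests in $L^\infty(\mathbb W)$ has expectation $\epsilon$ under all $b\in\mathcal B$. By Theorem 3 it equals $\epsilon$ a.s. The tests therefore converge weak-$*$ to $\epsilon$, and their power tends to $\epsilon$ under every law that is absolutely continuous with respect to $\mathbb W$. ∎
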